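# Abelian extensions of diffeomorphism groups and the first Pontryagin class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig constructed an extension of $\mathrm{Diff}(\mathbb T^n)$ by $\Omega^2$ and posed the problem of constructing the underlying extension by $\Omega^1/d\Omega^0$. We solve this problem for all $n$, together with its analogues in all higher cohomological degrees. We then classify the extensions of $\mathrm{Diff}(M)$ by $\Omega^1/d\Omega^0$ for every closed connected orientable manifold $M$ of dimension at least two. Billig's extension lifts if and only if the first Pontryagin class of the vertical tangent bundle of the universal $M$-bundle is pulled back from the base. This can fail even when $M$ is parallelizable.

## 1. Introduction

Throughout, $M$ is a closed connected orientable $n$-manifold and $\mathfrak g$ is its Lie algebra of vector fields. We write $\Omega^q=\Omega^q(M)$ and $\overline\Omega{}^q=\Omega^q/d\Omega^{q-1}$. Cohomology of spaces has real coefficients.

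On the torus $\mathbb T^n$, let $v^J$ and $g^J$ denote the Jacobian matrices of a vector field $v$ and a diffeomorphism $g$. The Virasoro cocycle has two $\overline\Omega{}^1$-valued generalizations, which occur in the representation theory of toroidal Lie algebras:
$$\tau_1(v,w)=[\operatorname{Tr}(v^J\,dw^J)],\qquad \tau_2(v,w)=[\operatorname{Tr}(v^J)\,d\operatorname{Tr}(w^J)].$$
The same formulas apply on a manifold with a global coframe $\kappa$, where $v^J$ is defined by $L_v\kappa=v^J\kappa$.

### Previous results

Billig [B] integrated $\tau_2$ to a group cocycle. For $\tau_1$, his main theorem [B, Theorem 3.2] integrates only the $\Omega^2$-valued cocycle $d\tau_1$, by
$$c_1(f,g)=\operatorname{Tr}(J_1^{-1}dJ_1\wedge dJ_2\,J_2^{-1}),\qquad J_1=f^J\circ g,\quad J_2=g^J. \tag{1}$$
Applying $d$ discards the central subspace $H^1(M)\subset\overline\Omega{}^1$; on the circle it discards everything. Billig posed the integration of $\tau_1$ itself as a problem [B, §3].

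Later work includes the following.

* Neeb [N1] described the period and flux obstructions to integrating an abelian Lie algebra extension. In [N2] he treated the toroidal Lie algebras, working with simply connected covers of identity components and with quotients of $\overline\Omega{}^1$ by discrete subgroups containing the periods. He also extended the $\Omega^2$-valued group cocycle to automorphism groups of principal bundles.
* Billig and Neeb [BN] proved that, for parallelizable $M$ with $n\ge2$,
$$H^2(\mathfrak g;\overline\Omega{}^1)=\mathbb R\tau_1\oplus\mathbb R\tau_2\oplus H^3(M). \tag{2}$$
Here a closed 3-form $\omega$ gives the cocycle $[i_wi_v\omega]$.
* Vizman [V] constructed the extension corresponding to $\tau_2$ geometrically. Debray, Liu and Weis [DLW] obtained the Virasoro groups of the circle from differential refinements of $p_1$.

I know of no earlier solution of Billig's problem, which concerns the full diffeomorphism group and the full module $\overline\Omega{}^1$.

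### New results

We write $\operatorname{Lie}(c)$ for the derivative of a smooth group cochain $c$, and $H_s^*$ for the cohomology of globally smooth cochains (see §2).

**Theorem A.** *Let $n\ge1$ and $k\ge2$, and let $P$ be a symmetric $GL_n(\mathbb R)$-invariant $k$-linear form on $\mathfrak{gl}_n(\mathbb R)$. There is a globally smooth cocycle $b_P:\mathrm{Diff}(\mathbb T^n)^k\to\overline\Omega{}^{k-1}$ with*
$$\operatorname{Lie}(b_P)(v_1,\dots,v_k)=[P(v_1^J,dv_2^J,\dots,dv_k^J)].$$
*For $P(Y,Z)=\operatorname{Tr}(YZ)$, the cocycle $b=b_P$ satisfies $db=c_1+\delta m$ for a smooth $\Omega^2$-valued 1-cochain $m$.*

Thus the product
$$(f,\alpha)(g,\beta)=(fg,\;g^*\alpha+\beta+b(f,g))$$
on $\mathrm{Diff}(\mathbb T^n)\times\overline\Omega{}^1$ solves Billig's problem. The map $(f,\alpha)\mapsto(f,d\alpha+m(f))$ is a homomorphism to Billig's group.

For general $M$, call $G$ *admissible* if it is an open subgroup of $\mathrm{Diff}(M)$ or a covering group of one. Choose a connection $\nabla$ on $TM$, put $a_1=(fg)^*\nabla-g^*\nabla$ and $a_2=g^*\nabla-\nabla$, and define
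$$c_1(f,g)=\operatorname{Tr}(a_1\wedge a_2),\qquad c_2(f,g)=\operatorname{Tr}a_1\wedge\operatorname{Tr}a_2 .$$
For the standard connection on the torus, $c_1$ is (1).

Let $\pi:M_G=EG\times_GM\to BG$ be the universal bundle. Let $p_1^G\in H^4(M_G)$ be the first Pontryagin class of its vertical tangent bundle $EG\times_GTM$. Write $H^*(BG,M_G)$ for the relative cohomology of the map $\pi$.

**Theorem B.** *Let $n\ge2$ and let $G$ be admissible. Then $[c_1],[c_2]$ form a basis of $H^2_s(G;\Omega^2)$, and there is an exact sequence*
$$0\to H^4(BG,M_G)\to H^2_s(G;\overline\Omega{}^1)\xrightarrow{\,d\,}H^2_s(G;\Omega^2)\xrightarrow{\,o\,}\frac{H^4(M_G)}{\pi^*H^4(BG)},$$
*where $o(\lambda c_1+\mu c_2)=\lambda p_1^G$.*

The group $H^2_s(G;\overline\Omega{}^1)$ classifies all Lie group extensions of $G$ by the module $\overline\Omega{}^1$. So Theorem B is a group-level counterpart of (2), without the parallelizability hypothesis. We say that $c_1$ *lifts* if $[c_1]$ is in the image of $d$.

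**Corollary C.**

1. *On $\mathbb T^n$, $n\ge2$, a class in $H^2(\mathfrak g;\overline\Omega{}^1)$ integrates to an extension of $\mathrm{Diff}(\mathbb T^n)$ by $\overline\Omega{}^1$ if and only if it is a linear combination of $\tau_1$ and $\tau_2$. For $n=2,3$ the extension is unique up to equivalence.*
2. *On the parallelizable manifold $S^2\times\mathbb T^{n-2}$, $n\ge3$, with any coframe, $\tau_1$ does not integrate to an extension by $\overline\Omega{}^1$ of any admissible group. This includes the universal cover of the identity component.*
3. *For the orientation-preserving diffeomorphism group of a closed oriented surface, $c_1$ lifts if and only if the genus is at most two.*

The method uses the simplicial Chern–Weil theory that underlies Bott's cocycle [Bo]. The topological input for Theorem A is the vanishing of Pontryagin classes of torus bundles, due to Bustamante, Farrell and Jiang [BFJ]. Near the identity, $b_P$ is a universal local expression in the Jacobians. Globally, we prove existence and do not give a closed formula.

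## 2. Conventions and quoted results

Admissible groups are Fréchet–Lie groups. They act on the right on $W=\Omega^q$ and $W=\overline\Omega{}^q$ by pullback. The groups $H_s^*(G;W)$ are the cohomology of $C^\infty(G^\bullet,W)$ with differential
$$\begin{aligned}\delta c(g_1,\dots,g_{p+1})={}&c(g_2,\dots,g_{p+1})+\sum_{i=1}^p(-1)^ic(\dots,g_ig_{i+1},\dots)\\&+(-1)^{p+1}g_{p+1}^*c(g_1,\dots,g_p).\end{aligned}$$
Define
$$\operatorname{Lie}(c)(v_1,\dots,v_p)=\frac1{p!}\sum_\sigma\operatorname{sgn}\sigma\;\partial_{t_1}\cdots\partial_{t_p}\big|_{t=0}\,c(\exp t_1v_{\sigma1},\dots,\exp t_pv_{\sigma p}).$$
This induces a map to continuous Lie algebra cohomology. For $p=2$, the Lie algebra of the extension defined by $c$ is defined by a fixed nonzero multiple of $\operatorname{Lie}(c)$ [N1]. The multiple is immaterial, since cocycles can be rescaled.

We use four known results.

**(Q1)** The manifolds $G^p$, and their products with finite-dimensional manifolds, admit smooth partitions of unity and satisfy de Rham's theorem [KM, §§16, 34, 42].

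In particular, a Lie group extension of $G$ by $W$, being a locally trivial affine bundle, has a global smooth section. Hence $H_s^2(G;W)$ classifies these extensions.

**(Q2)** (Gelfand–Fuks; see [F, Ch. 2, §4].) For $n\ge2$, $H^1(\mathfrak g;\mathbb R)=H^2(\mathfrak g;\mathbb R)=0$.

**(Q3)** (Tsujishita [T]; see also [F, Ch. 2, §4] and [BN].) Let $n\ge2$. Then $H^1(\mathfrak g;\Omega^q)=0$ for $q\ge2$, and $H^2(\mathfrak g;\Omega^2)$ has the basis
$$\operatorname{Tr}(L_v\nabla\wedge L_w\nabla),\qquad \operatorname{Tr}(L_v\nabla)\wedge\operatorname{Tr}(L_w\nabla).$$

**(Q4)** (Novikov, Kirby–Siebenmann; see [RW].) The rational Pontryagin classes of vector bundles extend to characteristic classes of topological fibre bundles with fibre $\mathbb R^n$.

Theorem A uses only (Q1) and (Q4) from this list.

## 3. Chern–Weil cocycles

Consider the simplicial manifold $M_p=G^p\times M$ with faces
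$$\partial_i(g_1,\dots,g_p,x)=\begin{cases}(g_2,\dots,g_p,x)&i=0,\\(\dots,g_ig_{i+1},\dots,x)&0<i<p,\\(g_1,\dots,g_{p-1},g_px)&i=p.\end{cases}$$
Define three double complexes
$$\mathcal A^{p,q}=\Omega^q(G^p\times M),\qquad\mathcal B^{p,q}=\Omega^q(G^p),\qquad\mathcal C^{p,q}=C^\infty(G^p,\Omega^q).$$
Each has total differential $D=\delta+(-1)^pd$, where $\delta=\sum(-1)^i\partial_i^*$ on $\mathcal A$ and $\mathcal B$. Pullback embeds $\mathcal B$ in $\mathcal A$. Restriction to the slices $\{(g_1,\dots,g_p)\}\times M$ is a surjective map of double complexes
$$r:\mathcal A\to\mathcal C.$$

The simplicial de Rham theorem [BSS, Du] gives
$$H^*(\mathcal A)=H^*(M_G),\qquad H^*(\mathcal B)=H^*(BG),\qquad H^*(\mathcal A/\mathcal B)=H^{*+1}(BG,M_G).\tag{3}$$
Its proof requires only de Rham's theorem in each simplicial degree, which holds by (Q1).

We recall the standard cocycles representing characteristic classes [BSS, Du]. For $0\le i\le p$, the derivative of $g_{i+1}\cdots g_p$ identifies the bundle $\mathrm{pr}_M^*TM$ on $M_p$ with the pullback of $TM$ under
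$$(g_1,\dots,g_p,x)\mapsto g_{i+1}\cdots g_px .$$
Pulling back $\nabla$ therefore gives connections $\nabla_0,\dots,\nabla_p$ on $\mathrm{pr}_M^*TM$. Let $R$ be the curvature of $\sum t_i\nabla_i$ on $\Delta^p\times M_p$.

For an invariant symmetric $k$-linear form $P$, the forms
$$\Theta_P^p=\pm\int_{\Delta^p}P(R,\dots,R)\in\mathcal A^{p,2k-p},$$
with the usual signs, make up a $D$-cocycle $\Theta_P$. Up to sign, its class is the Chern–Weil class of the vertical tangent bundle associated with $P$.

This identification reduces to the finite-dimensional one as follows. Pull back to the nerve of the action of $G\times GL_n$ on the frame bundle of $M$, whose realization is weakly equivalent to $M_G$. There the bundle is induced from the nerve of $GL_n$. The assertion follows from naturality and independence of the connection.

Put $a_i=\nabla_{i-1}-\nabla_i$. Then
$$\sum t_i\nabla_i=\nabla_p+\sum s_ia_i,\qquad 0\le s_1\le\dots\le s_p\le1,$$
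and the part of $R$ containing the $ds_i$ is $\sum ds_i\wedge a_i$. After fixing the overall sign, we get
$$\Theta^p_P=0\quad(p>k),\qquad\Theta_P^k=P(a_1,\dots,a_k).\tag{4}$$
Hence $c_P=r\Theta_P^k$ is a smooth $\Omega^k$-valued $k$-cocycle. For $g_i=\exp t_iv_i$ we have $r(a_i)=t_iL_{v_i}\nabla+O(|t|^2)$, so
$$\operatorname{Lie}(c_P)(v_1,\dots,v_k)=P(L_{v_1}\nabla,\dots,L_{v_k}\nabla).\tag{5}$$

Let $\Theta_1$ and $\Theta_2$ correspond to $\operatorname{Tr}(YZ)$ and $\operatorname{Tr}Y\operatorname{Tr}Z$. They give the cocycles $c_1$ and $c_2$ of the introduction, and
$$[\Theta_1]=\pm8\pi^2p_1^G,\qquad[\Theta_2]=0.\tag{6}$$

## 4. Proof of Theorem A

In this section $M=\mathbb T^n$, $G=\mathrm{Diff}(\mathbb T^n)$, and $\nabla$ is the standard flat connection.

### Step 1. The cocycle $\Theta_P$ is exact

We show that the real Pontryagin classes of the vertical tangent bundle vanish. This is the universal form of [BFJ, Theorem D]. We include a short proof by an Alexander-type rescaling.

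For $g\in G$ and $x\in\mathbb T^n$, choose lifts $\tilde g$ and $\tilde x$ to $\mathbb R^n$. The map $\tilde g$ is the sum of a linear map $g_*\in GL_n(\mathbb Z)$ and a periodic map. For $0<t<\infty$, set
$$g\cdot(t,x,y)=\Big(t,\ gx,\ \frac{\tilde g(\tilde x+ty)-\tilde g(\tilde x)}t\Big).$$
This is independent of the lifts and defines a $G$-action.

The action extends continuously to $[0,\infty]\times\mathbb T^n\times\mathbb R^n$. At $t=0$ the last entry is $g^J(x)y$, because the quotient equals $\int_0^1g^J(x+sty)\,y\,ds$. At $t=\infty$ it is $g_*y$, because the periodic part of $\tilde g$ is bounded locally uniformly in $g$.

The Borel construction is therefore a topological $\mathbb R^n$-bundle over $[0,\infty]\times M_G$. At $0$ it is the vertical tangent bundle. At $\infty$ it is a vector bundle with discrete structure group $GL_n(\mathbb Z)$, whose real Pontryagin classes vanish. By (Q4), so do those of the vertical tangent bundle.

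Every positive-degree Chern–Weil class of $GL_n(\mathbb R)$ is a polynomial without constant term in the Pontryagin classes. Hence, by (3),
$$\Theta_P=Dh,\qquad h=\sum_ph_p,\quad h_p\in\mathcal A^{p,2k-1-p}.\tag{7}$$

### Step 2. A global cocycle

By (4), the components of (7) in simplicial degrees $k+1$ and $k$ are
$$\delta h_k+(-1)^{k+1}dh_{k+1}=0,\qquad\delta h_{k-1}+(-1)^kdh_k=\Theta^k_P.$$
Put $b^0=(-1)^k[rh_k]\in C^\infty(G^k,\overline\Omega{}^{k-1})$. Then
$$\delta b^0=0,\qquad db^0=c_P-\delta(rh_{k-1}).\tag{8}$$
It remains to determine the derivative of $b^0$. Equation (8) does not determine it, since $d$ is not injective on Lie algebra cohomology.

### Step 3. The germ of $b^0$ at the identity

Define $J:M_p\to GL_n^p$ by $J_i=g_i^J(g_{i+1}\cdots g_px)$. By the chain rule, this is a simplicial map to the nerve of $GL_n$, and
$$\nabla_i=d+(J_{i+1}\cdots J_p)^{-1}d(J_{i+1}\cdots J_p).$$
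Thus $\Theta_P=J^*\theta$, where $\theta$ is the cocycle on the nerve of $GL_n$ defined by the same formulas. In the coordinates $Y_i=J_i-1$, equation (4) gives
$$\theta^k\big|_{Y=0}=P(dY_1,\dots,dY_k).\tag{9}$$

Consider the double complex of germs of forms at the identity of $GL_n^p$. By the Poincaré lemma its total cohomology is $\mathbb R$, concentrated in degree zero. So, as germs,
$$\theta=D\eta,\qquad\eta=\sum_p\eta_p,$$
where $\eta_p$ has form degree $2k-1-p$. We have $\eta_0=0$, since it is a form of positive degree on a point.

Next consider the double complex of germs of forms along $\{1\}^p\times M$. By the Poincaré lemma in the group variables, it is quasi-isomorphic to the de Rham double complex of the constant simplicial manifold $M$. Consequently, a cocycle in it is exact if and only if its component with $p=0$ is an exact form on $M$.

We apply this to the cocycle $h-J^*\eta$, whose component with $p=0$ is the closed form $h_0$. Let $\iota\in G$ be the map $x\mapsto-x$. The map $J$ is constant on $\{\iota\}\times M$, so $\Theta_P^1$ restricts to zero there. Restricting the equation $\delta h_0-dh_1=\Theta^1_P$ to this slice shows that $h_0-\iota^*h_0$ is exact. But $\iota^*=-1$ on $H^{2k-1}(\mathbb T^n)$. Hence $h_0$ is exact.

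Thus $h-J^*\eta=Du$ as germs, for some $u=\sum u_p$. In particular,
$$h_k=J^*\eta_k+\delta u_{k-1}+(-1)^kdu_k .$$
Using a bump function, extend the germ $ru_{k-1}$ to a smooth cochain $\tilde u$ on $G^{k-1}$. Define
$$b_P=b^0-(-1)^k\delta[\tilde u].$$
This is a globally smooth cocycle, and $db_P$ is cohomologous to $c_P$ by (8). Near the identity,
$$b_P=(-1)^k[rJ^*\eta_k].\tag{10}$$

### Step 4. The derivative

Expand the $(k-1)$-form $\eta_k$ as
$$\eta_k=\zeta_0+\zeta_1+O(|Y|^2),$$
where $\zeta_0$ has constant coefficients and $\zeta_1$ has linear coefficients. Since $k\ge2$, the form $\zeta_0$ is exact and contributes nothing to (10).

For $g_i=\exp t_iv_i$ we have $Y_i=t_iv_i^J+O(|t|^2)$ in the $C^\infty$ topology. The remainder therefore contributes $O(|t|^{k+1})$ to (10), and does not affect $\operatorname{Lie}(b_P)$.

Grade polynomial forms on $\mathfrak{gl}_n^k$ by multidegree, giving both $Y_i$ and $dY_i$ degree one in the $i$th variable. Let $\operatorname{Alt}$ take the component of multidegree $(1,\dots,1)$ and average it, with signs, over permutations of the variables. This operation commutes with $d$. The preceding estimates give
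$$\operatorname{Lie}(b_P)(v_1,\dots,v_k)=\big[(v_1^J,\dots,v_k^J)^*\xi\big],\qquad\xi=(-1)^k\operatorname{Alt}\zeta_1 .$$

Evaluating $D\eta=\theta$ at the identity gives an equality of constant-coefficient forms,
$$(-1)^kd\zeta_1=(\theta^k-\delta\eta_{k-1})\big|_{Y=0}.$$
In $\delta\eta_{k-1}|_{Y=0}$, the first and last terms each omit a variable. The $i$th inner term is symmetric in $Y_i$ and $Y_{i+1}$, because multiplication linearizes to addition. So $\operatorname{Alt}$ kills every one of these terms, and (9) gives
$$d\xi=P(dY_1,\dots,dY_k).$$
Hence $\xi-P(Y_1,dY_2,\dots,dY_k)$ is a closed form of positive degree on a vector space, and is exact. This proves Theorem A. ∎

## 5. Comparison results

From now on, $n\ge2$ and $G$ is admissible.

**Lemma 1.** *For $q\ge2$ we have $H^0_s(G;\Omega^q)=H^1_s(G;\Omega^q)=0$, and the map $\operatorname{Lie}:H^2_s(G;\Omega^q)\to H^2(\mathfrak g;\Omega^q)$ is injective.*

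*Proof.* An embedding of $M$ in Euclidean space gives finitely many functions $x_j$ and vector fields $e_j$ with $\sum dx_j\otimes e_j=\mathrm{id}_{TM}$. Since $L_{fv}\alpha=fL_v\alpha+df\wedge i_v\alpha$, every $\alpha\in\Omega^q$ satisfies
$$q\,\alpha=\sum_j\big(L_{x_je_j}\alpha-x_jL_{e_j}\alpha\big).\tag{11}$$
In particular, no nonzero $q$-form is invariant under $\mathfrak g$, or under the identity component $G_0$.

Let $c$ be a smooth 1-cocycle, so that $c(fg)=c(g)+g^*c(f)$. By (Q3), after subtracting a coboundary we may assume that its derivative at $1$ is zero. Differentiating in $f$ shows that $c$ is locally constant, so $c|_{G_0}=0$. For $g\in G_0$ we then have $c(f)=c(fg)=g^*c(f)$. Hence $c=0$.

Finally, let $\widehat G$ be an extension of $G$ by $\Omega^q$ whose Lie algebra extension has a continuous splitting $\sigma$. The group $\widehat G$ acts on the set of continuous splittings by
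$$\hat g\cdot\sigma=\operatorname{Ad}_{\hat g}\circ\,\sigma\circ\operatorname{Ad}_g^{-1},$$
where $g$ is the image of $\hat g$. Two splittings differ by a 1-cocycle, and $\alpha\in\Omega^q$ changes a splitting by $v\mapsto\pm L_v\alpha$. By (Q3) and (11), $\Omega^q$ acts simply transitively on the splittings. Hence the stabilizer of $\sigma$ maps bijectively onto $G$.

Choose a smooth section $s:G\to\widehat G$. The element $\alpha(g)s(g)$ of the stabilizer is determined by
$$L_v\alpha(g)=\pm\big(s(g)\cdot\sigma-\sigma\big)(v).$$
For each $v$ the right side is smooth in $g$, so $\alpha$ is smooth by (11). Thus $\widehat G$ splits as a Lie group extension. ∎

Let $V$ be a finite-dimensional right $G$-module on which $G_0$ acts trivially. Let $\mathcal P(V)$ be the double complex $\Omega^i(G^p;V)$, restricted to form degrees $i\ge1$. Its differential is $D=\delta+(-1)^pd$, where the last term of $\delta$ is twisted by the action of the last group variable on $V$.

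**Lemma 2.** *$H^s(\mathcal P(V))=0$ for $s\le3$.*

The degree-three cocycles here are of the kind used by Murray and Stevenson [MS] to describe central extensions.

*Proof.* The complex is zero in total degrees at most one. Write $gv$ for the left translate of $v\in T_1G$ to $g$. For $\beta\in\Omega^1(G;V)$ we have
$$(\delta\beta)_{(f,g)}(0,gv)=\beta(gv)-\beta(fgv).\tag{12}$$
A cocycle of total degree two is therefore a closed left-invariant 1-form. It vanishes by (Q2).

A cocycle of total degree three is a pair $\omega\in\Omega^2(G;V)$, $\alpha\in\Omega^1(G^2;V)$ with
$$d\omega=0,\qquad\delta\omega+d\alpha=0,\qquad\delta\alpha=0.$$
We reduce it to zero by subtracting coboundaries.

First put $\phi(f,g)(v)=\alpha_{(f,g)}(0,gv)$. Evaluating $\delta\alpha=0$ at $(f,g,1)$ on the vector $(0,0,v)$ gives
$$\phi(f,g)=\phi(fg,1)-\phi(g,1).$$
Define $\beta_0(gv)=-\phi(g,1)(v)$. By (12), after subtracting $D\beta_0$ we may assume that $\alpha$ vanishes on vectors tangent to the second factor.

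Next, restricting $\delta\omega+d\alpha=0$ to $\{f\}\times G$ shows that $\omega$ is left-invariant. By (Q2), $\omega=-d\beta_1$ for a left-invariant 1-form $\beta_1$. Subtract $D\beta_1$. Now $\omega=0$ and $d\alpha=0$. By (12), $\alpha$ still vanishes along the second factor.

Finally, evaluate $\delta\alpha=0$ at $(f,g,h)$ on $(0,gv,0)$. This gives
$$\alpha_{(g,h)}(gv,0)=\alpha_{(fg,h)}(fgv,0).$$
The restriction of $\alpha$ to each $G\times\{h\}$ is thus closed and left-invariant. It vanishes by (Q2), so $\alpha=0$. ∎

Put $\widetilde\Omega^0=\Omega^0/\mathbb R$, and $\widetilde\Omega^q=\Omega^q$ for $q>0$. Let $\widetilde{\mathcal C}^{p,q}=C^\infty(G^p,\widetilde\Omega^q)$. Restriction induces a surjection
$$\tilde r:\mathcal A/\mathcal B\to\widetilde{\mathcal C}.$$

**Proposition 3.** *The map $\tilde r$ is bijective on $H^3$ and injective on $H^4$.*

*Proof.* It suffices to show that $\mathcal N=\ker\tilde r$ has no cohomology in degrees at most four. Decomposing forms by their degrees along $G^p$ and along $M$ gives
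$$\mathcal N=\bigoplus_{p\ge0,\ i\ge1,\ j\ge0}\Omega^i(G^p;\widetilde\Omega^j).$$
Filter this complex by $s=p+i$. The filtration is finite in each total degree.

The components of $D$ behave as follows.

* The exterior derivative along $M$ preserves $s$.
* The exterior derivative along $G^p$ raises $s$ by one.
* Pullback by each face other than the last preserves $(i,j)$, so it raises $s$ by one.
* Pullback by the last face does not decrease $i$. Its component preserving $(i,j)$ is pullback along $G^{p+1}\to G^p$, followed by the action of $g_{p+1}^*$ on the values. Its other components raise $s$ by at least two.

Hodge theory gives a continuous linear chain homotopy equivalence between $\widetilde\Omega^\bullet$ and the reduced cohomology $\widetilde H^\bullet(M)$. So the first page of the spectral sequence, with its differential, is $\bigoplus_j\mathcal P(\widetilde H^j(M))$. Therefore
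$$E_2^{s,j}=H^s\big(\mathcal P(\widetilde H^j(M))\big).$$
This is zero for $j=0$ because $M$ is connected, and for $s\le3$ by Lemma 2. Hence it is zero whenever $s+j\le4$. ∎

## 6. Proof of Theorem B

Let $\mathcal Q$ be the double complex of smooth cochains with values in
$$\overline\Omega{}^1\xrightarrow{d}\Omega^2\xrightarrow{d}\Omega^3\to\cdots,$$
with $\overline\Omega{}^1$ placed in form degree one. By Hodge theory, the sequence
$$0\to\Omega^0/\mathbb R\xrightarrow{d}\Omega^1\to\overline\Omega{}^1\to0$$
splits as a sequence of Fréchet spaces. So $\widetilde{\mathcal C}\to\mathcal Q$ is surjective with acyclic kernel. By Proposition 3 and (3),
$$H^3(\mathcal Q)\cong H^4(BG,M_G),\qquad H^4(\mathcal A/\mathcal B)\hookrightarrow H^4(\mathcal Q).\tag{13}$$

Let $\mathcal S\subset\mathcal Q$ be the subcomplex of form degree at least two. The quotient is the complex of $\overline\Omega{}^1$-valued cochains, shifted by one. We obtain an exact sequence
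$$H^3(\mathcal S)\to H^3(\mathcal Q)\to H_s^2(G;\overline\Omega{}^1)\to H^4(\mathcal S)\to H^4(\mathcal Q).\tag{14}$$

Filter $\mathcal S$ by form degree. The first page of the spectral sequence consists of the groups $H_s^p(G;\Omega^q)$ with $q\ge2$. By Lemma 1 these vanish for $p\le1$. Thus $H^3(\mathcal S)=0$, and taking the component of bidegree $(2,2)$ gives the first of two injections
$$H^4(\mathcal S)\hookrightarrow H_s^2(G;\Omega^2)\hookrightarrow H^2(\mathfrak g;\Omega^2).\tag{15}$$
The second is injective by Lemma 1.

By (4), $r\Theta_1$ and $r\Theta_2$ are cocycles in $\mathcal S$. The first map in (15) sends their classes to $[c_1]$ and $[c_2]$. By (5) and (Q3), the second map sends these to a basis. Hence both maps in (15) are isomorphisms, and $[c_1],[c_2]$ form a basis of $H^2_s(G;\Omega^2)$.

Under this identification, the connecting map in (14) is $d$. The last map in (14) sends $\lambda[c_1]+\mu[c_2]$ to the image of
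$$[\lambda\Theta_1+\mu\Theta_2]\in H^4(\mathcal A/\mathcal B).$$
By (13), that image is zero if and only if this class is zero. By (3) and (6), this happens if and only if $\lambda p_1^G\in\pi^*H^4(BG)$.

So the last map in (14) has the same kernel as $o$. Substituting (13) and $H^3(\mathcal S)=0$ into (14) proves the theorem. ∎

## 7. Proof of Corollary C

**Part 1.** Linear combinations of $\tau_1$ and $\tau_2$ integrate by Theorem A.

Conversely, the Lie algebra class of an extension of $G$ is $G$-invariant, as the adjoint action of the extension shows. The map $\iota(x)=-x$ fixes $\tau_1$ and $\tau_2$, and acts by $-1$ on the summand $H^3(\mathbb T^n)$ of (2). So an integrable class has no component in that summand.

For $n=2,3$, put $\Gamma=GL_n(\mathbb Z)$. The inclusion $\mathbb T^n\rtimes\Gamma\subset\mathrm{Diff}(\mathbb T^n)$ is a weak equivalence [EE, H]. It identifies $M_G\to BG$ with the standard section of $B(\mathbb T^n\rtimes\Gamma)\to B\Gamma$.

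Put $V=H^2(B\mathbb T^n)=(\mathbb R^n)^*$. In the relative Serre spectral sequence, the terms contributing to $H^4(BG,M_G)$ are
$$H^2(\Gamma;V)\qquad\text{and}\qquad H^0(\Gamma;S^2V).$$
The first vanishes because the central element $-1$ acts by $-1$. The second vanishes because $\Gamma$ preserves no nonzero quadratic form.

By Theorem B, $d$ is injective on $H^2_s(G;\overline\Omega{}^1)$. Since $\operatorname{Lie}$ commutes with $d$, Lemma 1 shows that $\operatorname{Lie}$ is injective there too. This gives uniqueness.

**Part 2.** Choose an oriented rank-three bundle on $S^4$ with $p_1\ne0$. Pull it back by a degree-one map to a bundle $U$ on $S^3\times S^1$, and let $S(U)$ be its sphere bundle. Then
$$E=S(U)\times\mathbb T^{n-3}\to S^3$$
is a smooth bundle with fibre $M=S^2\times\mathbb T^{n-2}$. Its vertical tangent bundle is stably the pullback of $U$.

The real Euler class of $U$ vanishes, since its rank is odd. By the Gysin sequence, $H^4(S^3\times S^1)\to H^4(E)$ is injective. So the vertical tangent bundle of $E$ has $p_1\neq0$.

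For admissible $G$ we have $\pi_2(G)=\pi_2(\mathrm{Diff}(M))$, so $E$ is induced by a map $S^3\to BG$. Since $H^4(S^3)=0$, it follows that $p_1^G\notin\pi^*H^4(BG)$. By Theorem B, $c_1$ does not lift.

Take $\nabla$ to be the flat connection of the coframe. Then $L_v\nabla=dv^J$, so $\operatorname{Lie}(c_1)=d\tau_1$. If a cocycle $b$ integrated $\tau_1$, Lemma 1 would give $[db]=[c_1]$, a contradiction.

**Part 3.** We apply Theorem B, using the homotopy types of surface diffeomorphism groups [EE].

* In genus zero, $\pi$ is equivalent to $BSO(2)\to BSO(3)$, which is surjective on $H^4$.
* In genus one, $p_1^G=0$ by Step 1 of §4.
* In genus two, $BG$ is the classifying space of the mapping class group, which is rationally acyclic [I]. Its cohomology with coefficients in $H^1(M)$ also vanishes, because the central hyperelliptic involution acts by $-1$. The Serre spectral sequence gives $H^4(M_G)=0$.
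* In genus at least three, the fibre integral of $p_1^G$ is three times the signature class in $H^2(BG)$, which is nonzero [Me]. A class pulled back from $BG$ has zero fibre integral, so $c_1$ does not lift. ∎
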